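\documentclass[12pt]{amsart}

\begin{document}
\title{Matroids with a regular set and an approximate form of Whitney's planarity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} A set $X$ in a matroid $M$ is a regular set if $M\backslash X$ and $M/X$ are both regular. The rank functions of these two minors differ by at most $|X|$. We determine, up to a constant factor, when the rank functions of a graphic and a cographic matroid differ by at most $k$. After $O(k)$ vertices are identified in each, the two graphs come from a pair of geometric duals on a surface of Euler genus $O(k)$. The case $k=0$ is Whitney's planarity criterion. It follows that the Euler genus of a graph of bounded degree is within a constant factor of its distance from the cographic matroids. We also decompose the pair $(M\backslash X, M/X)$ for an arbitrary regular set $X$, with no assumption on connectivity or representability.
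\end{abstract}

\bigskip

\section{Introduction}

We use the notation of Oxley [9]. For a matroid on $E$, put $\lambda(A)=r(A)+r(E-A)-r(E)$. A 3-connected matroid is {\it internally $4$-connected} if $\lambda(A)\ge 3$ whenever $|A|,|E-A|\ge 4$. The {\it cycles} of a binary matroid $N$ are the members of its cycle space $Z(N)$. For 1-, 2- and 3-sums, written $N\triangle P$, see [12]. Graphs may have loops and parallel edges, and isolated vertices are ignored. We write $r(G)$ for the rank of $M(G)$. For $U\subseteq V(G)$, the graph $G_U$ is obtained by identifying the vertices of $U$ to one vertex and keeping all the edges.

Seymour asked for the 3-connected non-regular matroids $M$ having an element $e$ for which $M\backslash e$ and $M/e$ are regular [9, 14.8.8]. Kingan and Lemos [6] found those having two or more such elements. We consider the same question for a set of any size. Call $X\subseteq E(M)$ a {\it regular set} if $M\backslash X$ and $M/X$ are regular. Their rank functions differ by at most $|X|$, so the underlying problem is to explain how two regular matroids can have nearly the same rank function. Regular matroids are built from graphic and cographic pieces, and the first thing to decide is when a piece of one kind can be close to a piece of the other. Whitney [14] proved that a graphic matroid is {\it equal} to a cographic matroid exactly when its graph is planar. Our main result is the approximate form of his theorem.

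For matroids $N_1$ and $N_2$ on $E$, with rank functions $r_1$ and $r_2$, define the {\it rank distance}
$$\rho(N_1,N_2)=\max_{Y\subseteq E}\,(r_1(Y)-r_2(Y))-\min_{Y\subseteq E}\,(r_1(Y)-r_2(Y)).$$
It lies between $\max|r_1-r_2|$ and $2\max|r_1-r_2|$. When both matroids are binary, define also the {\it binary distance}
$$d(N_1,N_2)=\dim(Z(N_1)+Z(N_2))-\dim(Z(N_1)\cap Z(N_2)).$$

Surfaces need not be connected or orientable. The {\it Euler genus} of a closed surface is the sum of $2-\chi$ over its components. We write ${\rm eg}(G)$ for the least Euler genus of a closed surface in which $G$ has a cellular embedding. Two graphs $G$ and $H$ with edge set $E$ form a {\it surface pair} if there is a cellularly embedded graph $\Gamma$, with geometric dual $\Gamma^*$, such that $G$ is obtained from $\Gamma$, and $H$ from $\Gamma^*$, by identifying vertices. If the surface has Euler genus $g$, then Euler's formula gives
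\begin{equation}\label{defect}
|E|-r(G)-r(H)=g+[r(\Gamma)-r(G)]+[r(\Gamma^*)-r(H)].
\end{equation}
This number is the {\it defect} of the pair. It bounds both the genus and the number of identifications made within a component. An identification between different components does not change the matroid.

\bigskip

\noindent {\bf Theorem 1.1.} {\it There is an absolute constant $c$ with the following property. Let $G$ and $H$ be graphs with the same edge set and let $k=\rho(M(G),M^*(H))$.
\begin{enumerate}
\item[(i)] There are sets $U\subseteq V(G)$ and $W\subseteq V(H)$, with $|U|+|W|\le ck$, such that $(G_U,H_W)$ is a surface pair of defect at most $ck$.
\item[(ii)] Conversely, if $(G_U,H_W)$ is a surface pair of defect $t$, then $k\le |U|+|W|+t$.
\end{enumerate}}

\bigskip

Neither the identifications nor the surface can be omitted. Identifying the three vertices in one class of $K_{3,n}$ gives a planar graph. So $M(K_{3,n})$ is within distance 2 of a cographic matroid, although the genus of $K_{3,n}$ is unbounded. A large toroidal grid is also within distance 2 of a cographic matroid, and it stays non-planar when a bounded set of vertices is identified.

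Let $\rho(G)$ be the least rank distance from $M(G)$ to a cographic matroid.

\bigskip

\noindent {\bf Corollary 1.2.} {\it
\begin{enumerate}
\item[(i)] For every graph $G$,
$$\rho(G)\le \min_{U\subseteq V(G)}\,(|U|+{\rm eg}(G_U))\le 3c\,\rho(G).$$
\item[(ii)] If $G$ has maximum degree $\Delta\ge 1$, then $\rho(G)\le {\rm eg}(G)\le 4c\Delta\,\rho(G)$.
\item[(iii)] A matroid that is within rank distance $k$ of a graphic matroid and of a cographic matroid is within rank distance $(4c+1)k$ of the cycle matroid of a graph of Euler genus at most $2ck$.
\end{enumerate}}

\bigskip

The bounds are linear, so they remain informative when $k$ grows with the graph. For example, graphs of bounded degree with $n$ edges have duals whose rank functions are correct to within $o(n)$ if and only if they have genus $o(n)$.

To treat arbitrary regular sets we use two operations on a pair $(N_1,N_2)$ of regular matroids with ground set $E$.
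\begin{enumerate}
\item[(S)] If $N_1=N_1'\triangle P$ and $N_2=N_2'\triangle P$ are 1-, 2- or 3-sums of regular matroids, with the same $P$, replace the pair by $(N_1',N_2')$.
\item[(C)] Take a partition $(A,B)$ of $E$ into non-empty sets such that $\lambda(A)\le 2$ in $N_1$ or in $N_2$. Replace the pair by a pair on $A$ and a pair on $B$. The first is obtained by deleting $B$ from both matroids or by contracting $B$ from both. The second is obtained by removing $A$ in one of these two ways.
\end{enumerate}

\bigskip

\noindent {\bf Theorem 1.3.} {\it Let $X$ be a regular set of a matroid $M$ and let $k=d(M\backslash X,M/X)$. Then $k$ is bounded by a function of $|X|$, and $k\le |X|$ if $M$ is binary. By applying {\rm (S)} any number of times and {\rm (C)} at most $2k$ times, the pair $(M\backslash X,M/X)$ can be reduced to pairs whose binary distances sum to at most $k$. For each of these pairs $(N_1,N_2)$,
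\begin{enumerate}
\item[(i)] $N_1=N_2$, or the ground set has at most ten elements; or
\item[(ii)] $N_1$ and $N_2$ are internally $4$-connected, and are both graphic or both cographic; or
\item[(iii)] $\{N_1,N_2\}=\{M(G),M^*(H)\}$, where some $(G_U,H_W)$ is a surface pair for which $|U|+|W|$ and the defect are each at most $36\,d(N_1,N_2)$.
\end{enumerate}}

\bigskip

Theorem 1.3 is a description up to bounded error, and not an exact list like that of [6]. It also does not analyze the pairs in (ii). At binary distance one, those pairs were described by Shih [13].

The easy direction of Theorem 1.1 is well known, since the face boundaries of an embedded graph span a subspace of codimension $g$ in its cycle space [10]. Binary distance is the notion of perturbation used in the structure theory of Geelen, Gerards and Whittle [5], where matroids close to graphic and matroids close to cographic are the two basic binary classes. Corollary 1.2(iii) describes their intersection. Criteria for embedding in a given surface, in the spirit of Whitney and Mac Lane, were given by Edmonds [4], Abrams and Slilaty [1], and Bruhn and Diestel [2]. These start from a family of cycles of $G$ that are to serve as faces, and Lemma 3.1(i) below is their classical gluing construction. In Theorem 1.1 no such family is given, and no vertex star of $H$ is assumed to be a cycle of $G$. Robertson and Seymour [11] characterize bounded genus qualitatively by excluded minors. We do not use the theory of graph minors.

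We use two results of Seymour [12], and only in the proof of Theorem 1.3. The first is a form of his decomposition theorem.

\bigskip

\noindent {\bf Theorem 1.4.} {\it An internally $4$-connected regular matroid is graphic, cographic, or isomorphic to the ten-element matroid $R_{10}$.} $\qed$

\bigskip

\noindent {\bf Theorem 1.5.} {\it The two parts of a $1$-sum or $2$-sum of binary matroids are isomorphic to minors of the sum. The same holds for a $3$-sum that is $3$-connected.} $\qed$

\bigskip

Section 2 compares the two distances. In Section 3 we build a surface with boundary from any two graphs and use it to bound the number of vertices that must be identified. Section 4 contains the proofs of the results stated above.

\section{Understanding distance in the context of binary matroids}

All vectors and matrices are over $GF(2)$. Both $\rho$ and $d$ are metrics, and both are unchanged when the two matroids are replaced by their duals. We begin with their other elementary properties.

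\bigskip

\noindent {\bf Lemma 2.1.} {\it
\begin{enumerate}
\item[(i)] Deleting an element from both matroids, or contracting it from both, does not increase $\rho$. Moreover,
$$\rho(N_1\oplus P_1,N_2\oplus P_2)=\rho(N_1,N_2)+\rho(P_1,P_2).$$
\item[(ii)] $\rho(M\backslash X,M/X)\le |X|$. If $M$ is binary, then $d(M\backslash X,M/X)\le |X|$.
\item[(iii)] For binary matroids, $\rho\le d$. Also $d(M(G),M(G_U))=r(G)-r(G_U)\le |U|$.
\item[(iv)] $d(N_1|A,N_2|A)+d(N_1/A,N_2/A)\le d(N_1,N_2)$.
\end{enumerate}}

\bigskip

\noindent {\bf Proof.} Passing to a minor restricts the function $r_1-r_2$ to an interval of subsets and adds a constant to it. In a direct sum, maxima add and minima add. This gives (i). For (ii), note that $r(Y)+r(X)-r(Y\cup X)$ lies between 0 and $|X|$. If $M$ is binary, then $Z(M\backslash X)$ is a subspace of $Z(M/X)$ of codimension at most $|X|$.

If $Z(N_1)$ is a subspace of $Z(N_2)$ of codimension $j$, then $0\le r_1-r_2\le j$. Passing through the matroid with cycle space $Z(N_1)\cap Z(N_2)$, we obtain $\rho\le d$ in general. Every cycle of $M(G)$ is a cycle of $M(G_U)$, so (iii) follows.

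For a space $Z$ of subsets of $E$, let $Z'$ consist of its members contained in $A$, and let $Z''$ be its projection onto $E-A$. Then $\dim Z=\dim Z'+\dim Z''$. With $Z_i=Z(N_i)$, we have $(Z_1+Z_2)'\supseteq Z_1'+Z_2'$ and $(Z_1+Z_2)''=Z_1''+Z_2''$. As $d=2\dim(Z_1+Z_2)-\dim Z_1-\dim Z_2$, we have (iv). $\qed$

\bigskip

The next lemma shows that many small discrepancies between two cycle spaces add up to a large discrepancy in rank. Its averaging step is a version of the pinning argument from information theory; see Montanari [7].

\bigskip

\noindent {\bf Lemma 2.2.} {\it Let $N_1$ and $N_2$ be binary matroids on $E$. Let $S_1,\dots,S_m$ be disjoint non-empty cycles of $N_2$, each of size at most $s$, such that no non-empty union of them is a cycle of $N_1$. Then $m\le 2(2s+3)^{4s}\rho(N_1,N_2)$.}

\bigskip

\noindent {\bf Proof.} Put $k=\rho(N_1,N_2)$ and $T=2s+3$, and suppose that the bound fails. Then $m\ge 1$, so $N_1\ne N_2$ and $k\ge 1$. Hence $m\ge (k+1)T^{4s}$.

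For $K\subseteq\{1,\dots,m\}$, let $S_K$ be the union of the sets $S_i$ with $i\in K$. For $i\notin K$, put
$$\mu(i,K)=\sum_{j=1}^2\,[r_j(S_K\cup S_i)-r_j(S_K)].$$
This is an integer between 0 and $2s$. By submodularity, each of its two terms is non-increasing in $K$. Let $\phi(n)$ be the average of $\mu(i,K)$ over all choices with $|K|=n$. Then $\phi$ is non-increasing. Put $n_h=(k+1)T^h$ for $0\le h\le 4s$. The $4s$ differences $\phi(n_h)-\phi(n_{h+1}-1)$ sum to at most $2s$, so we can fix $h$ such that
\begin{equation}\label{flat}
\phi(n_h)-\phi(n_{h+1}-1)\le 1/2.
\end{equation}

Choose disjoint sets $K$ and $L$ uniformly at random, with $|K|=n_h$ and $|L|=n_{h+1}-n_h=(2s+2)n_h$. For a random $i\in L$, the number $\mu(i,K)-\mu(i,(K\cup L)-i)$ is a non-negative integer. By \eqref{flat}, its mean is at most $1/2$. So there is a choice of $K$ and $L$ for which it vanishes on a set $J\subseteq L$ with $|J|\ge (s+1)n_h$. For $i\in J$ we then have $\mu(i,K)=\mu(i,(K\cup J)-i)$. Thus, for both $j$,
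$$(N_j/S_K)|S_J=\bigoplus_{i\in J}\,(N_j/S_K)|S_i.$$

Each $S_i$ with $i\in J$ is a cycle of $N_2/S_K$. Represent $N_1$ by vectors, and let $\sigma_i$ be the sum of the vectors in $S_i$. By hypothesis, the $\sigma_i$ are linearly independent. The set $S_i$ is a cycle of $N_1/S_K$ only if $\sigma_i$ is in the span of $S_K$, which has dimension at most $sn_h$. So the two summands on $S_i$ are different for at least $n_h$ members of $J$. By Lemma 2.1(i), $k\ge n_h\ge k+1$; a contradiction. $\qed$

\bigskip

For an edge $e$ of a graph $H$, let $\partial_H e\in GF(2)^{V(H)}$ be the sum of the unit vectors of its two ends. The {\it star} of a vertex is the set of non-loop edges at it. Let $N$ be a binary matroid on $E=E(H)$, represented by column vectors $v_e$. Put
$$D=\sum_{e\in E}v_e(\partial_He)^T,\qquad a={\rm rank}\,D,\qquad \beta=|E|-r(N)-r(H).$$
The column of $D$ at a vertex is the sum of the $v_e$ over its star. The stars span $Z(M^*(H))$, so $Z(N)\cap Z(M^*(H))$ has dimension $r(H)-a$. This is at most $|E|-r(N)$. Therefore
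\begin{equation}\label{ab}
d(N,M^*(H))=2a+\beta\qquad\hbox{and}\qquad a+\beta\ge 0.
\end{equation}

\bigskip

\noindent {\bf Lemma 2.3.} {\it If $N$ is binary, then $d(N,M^*(H))\le c_0\,\rho(N,M^*(H))$, where $c_0=97\cdot 25^{44}$.}

\bigskip

\noindent {\bf Proof.} Suppose that $\rho(N,M^*(H))\le k$. As $\beta=r(M^*(H))-r(N)$, we have $|\beta|\le k$. By \eqref{ab}, it suffices to show that $a\le 48\cdot 25^{44}k$. We may assume that $a>k$.

Contracting $e$ from both matroids gives $N/e$ and $M^*(H\backslash e)$. It replaces the columns of $D$ by their images modulo $v_e$. So it preserves $a$ unless $v_e$ is a non-zero vector in the column space of $D$. In the same way, deleting $e$ from both matroids preserves $a$ unless $\partial_He$ is a non-zero vector in the row space of $D$. By Lemma 2.1(i), we may assume that neither operation preserves $a$, for any $e$. Then $H$ has no loops, the column space is the span of the $v_e$, and the row space is the span of the $\partial_He$. Hence
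$$r(N)=r(H)=a\qquad\hbox{and}\qquad |E|=2a+\beta\le 3a.$$
In particular, $Z(N)\cap Z(M^*(H))=\{\emptyset\}$.

The graph $H$ has more than $a$ non-isolated vertices, and at most $a/2$ of them have degree 12 or more. Choosing greedily among the others, we find at least $a/24$ pairwise non-adjacent vertices of degree at most 11. Their stars are disjoint cycles of $M^*(H)$, and no non-empty union of them is a cycle of $N$. By Lemma 2.2 with $s=11$, we have $a/24\le 2\cdot 25^{44}k$. $\qed$

\bigskip

For two arbitrary binary matroids we prove a bound that is not linear. Oxley [8] showed that $U_{2,4}$ is the only 3-connected non-binary matroid with an element whose deletion and contraction are binary. The next lemma plays the part of that theorem for larger sets. The Ramsey argument in it is the one used by Ding, Oporowski, Oxley and Vertigan [3].

\bigskip

\noindent {\bf Lemma 2.4.} {\it For binary matroids, $d(N_1,N_2)$ is bounded by a function of $\rho(N_1,N_2)$.}

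\bigskip

\noindent {\bf Proof.} Suppose that $\rho(N_1,N_2)\le k$. Take a basis $B_1$ of $N_1$, a basis $B_0$ of $N_2|B_1$, and a basis $B_2\supseteq B_0$ of $N_2$. Then $|B_1-B_0|\le k$ and $|B_2-B_0|\le k$. Obtain $N_3$ from $N_2\backslash(B_1-B_0)/(B_2-B_0)$ by restoring $B_1-B_0$ as coloops and $B_2-B_0$ as loops. Then $d(N_2,N_3)\le 2k$, so $\rho(N_1,N_3)\le 3k$. Moreover, $B_1$ is a basis of $N_3$.

Let $[I|A_1]$ and $[I|A_3]$ represent $N_1$ and $N_3$ with respect to $B_1$. Then $d(N_1,N_3)=2\,{\rm rank}(A_1+A_3)$, and the ranks of corresponding submatrices of $A_1$ and $A_3$ differ by at most $3k$.

Suppose that $A_1+A_3$ has very large rank, and take a large set of distinct columns of it. Choose a row that is not constant on this set. Keep the columns having the more frequent value, set aside one column having the other value, and repeat. The chosen rows and the columns set aside form a large square submatrix of $A_1+A_3$ in which each diagonal entry differs from all the entries to its right.

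Put $n=3k+3$. By Ramsey's theorem, there is a principal submatrix of order $3n$ on which each of $A_1$ and $A_3$ is constant below the diagonal, constant on it, and constant above it. Add the all-ones matrix to either one, if necessary, to make it zero below the diagonal. The ranks of corresponding submatrices now differ by at most $3k+2$. We have two different matrices among $0$, $I$, $R$ and $R+I$, where $R$ has ones exactly above the diagonal.

Number the rows and columns $1,\dots,3n$ and read these numbers modulo 3. On the rows congruent to 1 and the columns congruent to 0, the four matrices have ranks $0,0,n,n$. On the rows congruent to 1 or 2 and the columns congruent to 2 or 0, they have ranks $0,n,2n,n$. So any two of them have corresponding submatrices whose ranks differ by at least $n$; a contradiction. $\qed$

\bigskip

The last lemma of this section says that a partition either reduces the distance or has a side on which the two matroids agree.

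\bigskip

\noindent {\bf Lemma 2.5.} {\it Let $d(N_1,N_2)=k\ge 1$ and let $(A,B)$ be a partition of the ground set. Then
\begin{enumerate}
\item[(i)] pairs on $A$ and on $B$ can be formed, as in {\rm (C)}, whose binary distances are both less than $k$ and sum to at most $k$; or
\item[(ii)] after interchanging $A$ and $B$ if necessary, $N_1|A=N_2|A$ and $N_1/B=N_2/B$.
\end{enumerate}}

\bigskip

\noindent {\bf Proof.} Put $x_A=d(N_1|A,N_2|A)$ and $y_A=d(N_1/B,N_2/B)$, and define $x_B$ and $y_B$ symmetrically. By Lemma 2.1(iv), $x_A+y_B\le k$ and $x_B+y_A\le k$. Assume that (i) fails. Then $\{x_A,y_B\}=\{x_B,y_A\}=\{0,k\}$. If $x_A=x_B=0$ or $y_A=y_B=0$, then (i) holds. So $x_A=y_A=0$ or $x_B=y_B=0$, which is (ii). $\qed$

\section{The number of vertices to be identified}

Let $G$ and $H$ be graphs with edge set $E$. Put
$$D(G,H)=\sum_{e\in E}(\partial_Ge)(\partial_He)^T\qquad\hbox{and}\qquad \beta(G,H)=|E|-r(G)-r(H).$$
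These are the matrix and the number of Section 2 for $N=M(G)$. The rows of $D(G,H)$ are indexed by $V(G)$ and its columns by $V(H)$. A {\it line} is a row or a column. Every line contains an even number of ones. The matrix $D(G_U,H_W)$ is obtained by replacing the rows in $U$ by their sum and the columns in $W$ by their sum.

\bigskip

\noindent {\bf Lemma 3.1.} {\it Suppose that $D(G,H)$ has $m$ ones and $n$ non-zero lines.
\begin{enumerate}
\item[(i)] If $m=0$, then $(G,H)$ is a surface pair.
\item[(ii)] If $m>0$, then $m\le 4(n-2+\beta(G,H))$.
\end{enumerate}}

\bigskip

\noindent {\bf Proof.} For each edge, with ends $u,v$ in $G$ and ends $f,g$ in $H$, take a square whose corners are labeled $u,f,v,g$ in cyclic order. Here $u=v$ and $f=g$ are allowed. Label each side by the pair of labels at its ends. The number of sides labeled $(u,f)$ is congruent modulo 2 to the $(u,f)$-entry of $D(G,H)$. Match the sides with this label in pairs, leaving one over when the entry is 1. Glue matched sides so that the labels of their ends agree. The result is a compact surface $\Sigma$ with exactly $m$ boundary sides, and these have distinct labels.

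Call the images of the corners {\it points}. The diagonals joining the corners labeled from $V(G)$ form a graph $\Gamma$ with edge set $E$, and the other diagonals form a graph $\Gamma'$. Identifying points with equal labels turns $\Gamma$ into $G$ and $\Gamma'$ into $H$. Two squares glued along a side share a vertex of $\Gamma$ and a vertex of $\Gamma'$. So each component of $\Sigma$ contains exactly one component of each graph.

Suppose that $m=0$. Then $\Sigma$ is closed. Cutting along $\Gamma$ divides each square into two triangles, and the triangles around a vertex of $\Gamma'$ form a disc. Thus $\Gamma$ is cellularly embedded and $\Gamma'=\Gamma^*$. We have (i).

Suppose that $m>0$. Let $U$ and $W$ be the sets of non-zero rows and non-zero columns. Every boundary point has its label in $U\cup W$. Consider a component of $\Sigma$ with $q$ squares, $b$ boundary sides and $p$ interior points. It has $b$ boundary points and $2q+b/2$ sides, so its Euler characteristic is
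$$\chi=p+b/2-q.$$
In this component, identify all the boundary vertices of $\Gamma$, and identify all the boundary vertices of $\Gamma'$. Let $z$ be the sum of the ranks of the two resulting graphs. We show that
\begin{equation}\label{component}
z\le q-b/4.
\end{equation}
If $b=0$, then $z=p-2=q+\chi-2\le q$. If $b>0$, then both graphs have boundary vertices, so $z=p$. Also $\chi\le 1$. A boundary circle has even length, and it cannot have length two because its sides have distinct labels. So $b\ge 4$, and $z\le q+1-b/2\le q-b/4$. Thus \eqref{component} holds.

The graphs $G_U$ and $H_W$ are obtained from these graphs by further identifications, which do not increase rank. Summing \eqref{component} over the components gives $r(G_U)+r(H_W)\le |E|-m/4$. Finally, $r(G)\le r(G_U)+|U|-1$ and $r(H)\le r(H_W)+|W|-1$. As $|U|+|W|=n$, we have (ii). $\qed$

\bigskip

The matrix $D(G,H)$ may have arbitrarily many non-zero lines even when the distance is small, as happens for $K_{3,n}$. Next we show that a few lines cover all its ones.

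\bigskip

\noindent {\bf Lemma 3.2.} {\it Let $d=d(M(G),M^*(H))$. There are sets $U\subseteq V(G)$ and $W\subseteq V(H)$, with $|U|+|W|\le 36d$, such that $(G_U,H_W)$ is a surface pair of defect at most $36d$.}

\bigskip

\noindent {\bf Proof.} Let $a$ be the rank of $D(G,H)$ and let $\beta=\beta(G,H)$. Start with $U=W=\emptyset$. At each stage, let $D_0$ be the matrix obtained from $D(G,H)$ by deleting the rows in $U$ and the columns in $W$. If $D_0$ has a non-zero row with at most eight ones, add the columns of those ones to $W$. Do the same with rows and columns interchanged. Each step deletes the support of a non-zero vector in the row space or column space, so it lowers the rank of $D_0$. Hence the process stops with $|U|+|W|\le 8a$.

Let $n_0$ be the number of non-zero lines of $D_0$ at this point. We establish that
\begin{equation}\label{left}
n_0\le 4\beta+32a.
\end{equation}
By \eqref{ab}, this holds if $n_0=0$. Otherwise consider $D(G_U,H_W)$, which consists of $D_0$ and at most one more row and one more column. All its lines have even weight. So a zero line of $D_0$ extends to a zero line, and a non-zero line of $D_0$ extends to a line with at least ten ones. Thus $D(G_U,H_W)$ has at most $n_0+2$ non-zero lines and at least $5n_0$ ones. Since $\beta(G_U,H_W)\le\beta+8a$, Lemma 3.1(ii) gives $5n_0\le 4(n_0+\beta+8a)$. We have \eqref{left}.

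Now add these $n_0$ lines to $U$ and $W$. Then $D_0=0$, and so $D(G_U,H_W)=0$ because its lines have even weight. By Lemma 3.1(i), $(G_U,H_W)$ is a surface pair. By \eqref{ab}, $d$ is the sum of the non-negative numbers $a$ and $a+\beta$. Therefore
$$|U|+|W|\le 40a+4\beta=36a+4(a+\beta)\le 36d.$$
The defect is at most $\beta+|U|+|W|\le 35a+5(a+\beta)\le 36d$. $\qed$

\section{The main results}

We now prove the three results stated in the introduction.

\bigskip

\noindent {\bf Proof of Theorem 1.1.} Part (i) follows from Lemmas 2.3 and 3.2, with $c=36c_0$.

For (ii), let $\Gamma$ be the embedded graph. Every star of $\Gamma^*$ is a cycle of $M(\Gamma)$. Identifying vertices enlarges the cycle space of a graph and shrinks its cut space. Hence
$$Z(M^*(H_W))\subseteq Z(M^*(\Gamma^*))\subseteq Z(M(\Gamma))\subseteq Z(M(G_U)).$$
The first space has codimension $t$ in the last. By Lemma 2.1(iii), duality and the triangle inequality, $k\le d(M(G),M^*(H))\le |U|+t+|W|$. $\qed$

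\bigskip

We have made no attempt to reduce $c$. The proofs in Section 3 find $U$, $W$ and the embedding from $G$ and $H$ in polynomial time.

\bigskip

\noindent {\bf Proof of Corollary 1.2.} Take a cellular embedding of $G_U$ of Euler genus ${\rm eg}(G_U)$, and let $H$ be its geometric dual. Theorem 1.1(ii) gives $\rho(G)\le |U|+{\rm eg}(G_U)$. This proves the first inequality in (i) and, with $U=\emptyset$, the first in (ii).

Now choose $H$ with $\rho(M(G),M^*(H))=\rho(G)$, and take $U$ and $\Gamma$ from Theorem 1.1(i). Identifying two vertices in different components changes neither the rank nor our upper bound on the Euler genus. Identifying two vertices in the same component lowers the rank by one and raises the Euler genus by at most two, since one handle suffices. By \eqref{defect}, ${\rm eg}(G_U)\le 2c\,\rho(G)$, and (i) follows. The graph $G-U$ is a subgraph of $G_U$, and restoring an edge raises the Euler genus by at most two. So ${\rm eg}(G)\le {\rm eg}(G_U)+2\Delta|U|\le 4c\Delta\,\rho(G)$. We have (ii).

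For (iii), let $M$ be within rank distance $k$ of both $M(G)$ and $M^*(H)$. Then $\rho(M(G),M^*(H))\le 2k$. Theorem 1.1(i) gives $U$ and $\Gamma$ such that $|U|$, ${\rm eg}(\Gamma)$ and $r(\Gamma)-r(G_U)$ are each at most $2ck$. Passing from $M$ to $M(G)$, then to $M(G_U)$, and then to $M(\Gamma)$, we get $\rho(M,M(\Gamma))\le k+4ck$. $\qed$

\bigskip

\noindent {\bf Proof of Theorem 1.3.} The bounds on $k$ follow from Lemmas 2.1(ii) and 2.4. We prove, by induction on $|E|$, that every pair $(N_1,N_2)$ of regular matroids on $E$ with binary distance $k$ has the stated reduction, with at most $\max\{0,2k-1\}$ uses of (C). We may assume that $k\ge 1$ and $|E|>10$.

First, suppose that both matroids are internally 4-connected. By Theorem 1.4, each is graphic or cographic. So either (ii) holds, or (iii) holds by Lemma 3.2.

Otherwise, take the least $j\in\{0,1,2\}$ for which one of the two matroids has a partition $(A,B)$ with $\lambda(A)\le j$ and $|A|,|B|\ge 2^j$. Then $\lambda(A)=j$ in that matroid. If $j=2$, then both matroids are 3-connected.

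Suppose that Lemma 2.5(i) holds. Apply (C) to obtain pairs with distances $k',k''<k$, where $k'+k''\le k$. The result follows by induction because
$$1+\max\{0,2k'-1\}+\max\{0,2k''-1\}\le 2k-1.$$

We may now assume that $N_1|A=N_2|A$ and $N_1/B=N_2/B$. The quotient space $Q=Z(N_i/B)/Z(N_i|A)$ does not depend on $i$, and its dimension is $\lambda(A)=j$. Write $[Y]$ for the class of $Y$ in $Q$. Regard the $2^j-1$ non-zero vectors of $Q$ as a set $T$ of new elements, and write $\sigma(S)$ for the sum of a subset $S$ of $T$. Put
$$R_i=\{([C\cap A],\,C\cap B): C\in Z(N_i)\}.$$
Define binary matroids $P$ on $A\cup T$ and $N_i'$ on $B\cup T$ by
\begin{align*}
Z(P)&=\{Y\cup S: Y\in Z(N_i/B),\ S\subseteq T,\ [Y]=\sigma(S)\},\\
Z(N_i')&=\{S\cup F: S\subseteq T,\ (\sigma(S),F)\in R_i\}.
\end{align*}
The matroid $P$ does not depend on $i$. Since $Z(N_i)$ contains $Z(N_i|A)$,
$$Z(N_i)=\{Y\cup F: Y\in Z(N_i/B),\ ([Y],F)\in R_i\}.$$
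Hence $N_i=N_i'\triangle P$. In both $P$ and $N_i'$, a subset $S$ of $T$ is a cycle exactly when $\sigma(S)=0$, and every subset of $T$ is the intersection of $T$ with some cycle. So $T$ contains no cocircuit, and it is empty, a single non-loop, or a triangle. Thus $N_i$ is the $(j+1)$-sum of $N_i'$ and $P$. By Theorem 1.5, $P$, $N_1'$ and $N_2'$ are regular.

The spaces $Z(N_1)$ and $Z(N_2)$ are the inverse images of $R_1$ and $R_2$ under one surjective linear map onto $Q\times GF(2)^B$. The same is true of $Z(N_1')$ and $Z(N_2')$. Therefore $d(N_1',N_2')=k$. As $|T|<|A|$, we may apply (S), and the result follows by induction. $\qed$

\bigskip

Finally, we note that the reduction loses only a bounded amount. The uses of (S) above preserve the binary distance. In a use of (C), each matroid $N_i$ is within binary distance $2\lambda_{N_i}(A)$ of the direct sum of its two pieces. Changing a cycle space by one dimension changes $\lambda(A)$ by at most one, so $\lambda_{N_i}(A)\le k+2$ for both $i$. Thus all the uses of (C) together account for a distance of $O(k^2)$.

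\bigskip

\noindent {\bf References}

\begin{enumerate}

\item L. Abrams and D. C. Slilaty, Algebraic characterizations of graph imbeddability in surfaces and pseudosurfaces, {\it J. Knot Theory Ramifications} {\bf 15} (2006), 681--693.

\item H. Bruhn and R. Diestel, MacLane's theorem for arbitrary surfaces, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 275--286.

\item G. Ding, B. Oporowski, J. Oxley and D. Vertigan, Unavoidable minors of large 3-connected binary matroids, {\it J. Combin. Theory Ser. B} {\bf 66} (1996), 334--360.

\item J. Edmonds, On the surface duality of linear graphs, {\it J. Res. Nat. Bur.\ Standards Sect. B} {\bf 69} (1965), 121--123.

\item J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in minor-closed classes, {\it Ann. Comb.} {\bf 19} (2015), 107--123.

\item S. R. Kingan and M. Lemos, Matroids with at least two regular elements, arXiv:1103.2959 (2011).

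\item A. Montanari, Estimating random variables from random sparse observations, {\it European Trans. Telecommunications} {\bf 19} (2008), 385--403.

\item J. G. Oxley, On nonbinary 3-connected matroids, {\it Trans. Amer. Math. Soc.} {\bf 300} (1987), 663--679.

\item J. G. Oxley, {\it Matroid Theory}, (1992), Oxford University Press, New York.

\item R. B. Richter and H. Shank, The cycle space of an embedded graph, {\it J. Graph Theory} {\bf 8} (1984), 365--369.

\item N. Robertson and P. Seymour, Excluding sums of Kuratowski graphs, preprint (2024).

\item P. D. Seymour, Decomposition of regular matroids, {\it J. Combin. Theory Ser. B} {\bf 28} (1980), 305--359.

\item C. H. Shih, {\it On graphic subspaces of graphic spaces}, Ph.D. thesis, The Ohio State University (1982).

\item H. Whitney, Non-separable and planar graphs, {\it Trans. Amer. Math. Soc.} {\bf 34} (1932), 339--362.

\end{enumerate}

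\end{document}
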